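\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\ob}{\hat\beta^{o}}

\begin{document}
\title{Penalized Variable Selection for Competing Risks Data from Centers of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study variable selection in the stratified proportional subdistribution hazard model. Fu, Ma, Lin, Parikh and Zhou stated oracle properties for the penalized partial likelihood in fixed dimension, with either a few large centers or many small ones. We show that the second statement is false: the estimator can be inconsistent and can select an irrelevant variable with probability tending to one. We propose a penalized pairwise likelihood and prove that it recovers the oracle estimator for arbitrary center sizes, including matched pairs, even when the number $d$ of covariates far exceeds the number $n$ of patients. Suppose $s$ coefficients are nonzero and each unknown censoring distribution is shared by at least $m$ patients. If $s\log d\lesssim n$, signals of order $\sqrt{\log d/n}+s/n+e^{-cm}$ suffice. Conversely, no method selects reliably below the order $\sqrt{\log d/n}+e^{-Cm}$. Under center-specific censoring, centers of size of order $\log n$ are therefore both necessary and sufficient for uniform root-$n$ estimation.
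\end{abstract}

\section{Introduction}

Transplant registries record many donor and recipient characteristics, and a basic task is to find those that predict graft failure. Death with a functioning graft competes with this outcome. The records also come from centers that differ in baseline risk, in completeness of follow-up, and greatly in size. A selection method for such data should be valid for all center sizes at once.

The proportional subdistribution hazard (PSH) model of Fine and Gray (1999) was extended to center-specific baselines by Zhou et al.\ (2011). Fu et al.\ (2016) penalized the resulting partial likelihood. They state root-$n$ consistency, sparsity and asymptotic normality for a fixed number of covariates in two regimes. Their Theorem 1 concerns a fixed number of large centers, each with its own censoring distribution. Their Theorem 2 concerns many centers of bounded size with a common censoring distribution.

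Later work lets the dimension grow. For the unstratified PSH model, the oracle results of Ahn et al.\ (2018) and Kawaguchi et al.\ (2021) rest on expansions proved for $d^4/n\to0$, and Hou et al.\ (2019) obtain LASSO error bounds and confidence intervals for $d>n$. For the unstratified Cox model, Bradic et al.\ (2011) and Fan et al.\ (2021) prove exact recovery of the oracle estimator; the latter verify their curvature condition for $s^2\log d\lesssim n$. Xia et al.\ (2022) treat the stratified Cox model with a fixed number of large centers and $d<n$. Khanal et al.\ (2023) study marginal PSH models for clustered data. These results do not cover selection in a PSH model with a growing number of center-specific baselines.

This paper has three results. First, Theorem 2 of Fu et al.\ fails for every fixed center size of at least two, because the weighted score is biased (Theorem \ref{t1}). Second, a pairwise likelihood has the oracle properties for arbitrary center sizes and in high dimension, and the estimator is computed by logarithmically many convex programs (Theorem \ref{t2}). Third, when $s\lesssim\sqrt{n\log d}$, the signal strength it requires is optimal up to a constant factor and the constant in an exponent (Theorem \ref{t3}).

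Several ingredients are known. Conditional comparison of paired survival times goes back to Holt and Prentice (1974), and censoring-weighted comparison of pairs to Cheng et al.\ (1995). The pairs we use are the evaluable pairs of Wolbers et al.\ (2009). The exponentially small bias of the Kaplan--Meier estimator is classical (Gill, 1980). Our analysis of the algorithm adapts the contraction arguments of Zhang (2013) and Fan et al.\ (2018). Identified sets that shrink exponentially with group size appear in panel models in Chernozhukov et al.\ (2013). Our lower bound uses the path signatures of Chen (1957) and a Ramsey reduction to ranks of the kind used by Moran et al.\ (1985).

Section \ref{s2} presents the method, Section \ref{s3} spells out the results in three regimes, and Section \ref{s4} discusses what remains open. The theorems are stated and proved in Appendices A--C.

\section{Penalized Variable Selection for Centers of Arbitrary Size}\label{s2}

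\subsection{Notation}

Patients $i=1,\dots,n$ belong to $K$ centers of sizes $n_k\ge2$. Patient $i$ has center $k(i)$, failure time $T_i$, cause $\epsilon_i\in\{1,2\}$, censoring time $C_i$ and covariates $Z_i\in\mathbb R^d$. The data are $Z_i$, $X_i=T_i\wedge C_i$ and $\Delta_i=\epsilon_iI(T_i\le C_i)$. We condition on the center effects throughout. The stratified PSH model on $[0,\tau]$ is
\begin{equation}\label{model}
F_{1i}(t):=\Pr(T_i\le t,\epsilon_i=1\mid Z_i)=1-\exp\{-\Lambda_{k(i)}(t)e^{\beta_0^TZ_i}\}.
\end{equation}
The baselines $\Lambda_k$ and the distributions of the competing event are unspecified. Let $\cS$ be the support of $\beta_0$, $s=\max(1,|\cS|)$ and $\beta_{\min}=\min_{j\in\cS}|\beta_{0j}|$.

The patients are also divided into known \emph{censoring groups}. The $N_g$ members of group $g$ share an unknown function $G_g(t)=\Pr(C_i>t)$. Write $g(i)$ for the group of $i$, and put
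\[
m=\min_gN_g,\qquad Y_g(t)=\sum_{l\in g}I(X_l\ge t).
\]
Common censoring gives $m=n$, and center-specific censoring gives $m=\min_kn_k$. Groups may also cut across centers, as calendar cohorts do.

\subsection{Penalized Stratified Partial Likelihood}

For highly stratified data, Fu et al.\ maximize $Q^S(\beta)=l^S(\beta)-n\sum_jp_\lambda(|\beta_j|)$, where
\begin{align*}
l^S(\beta)&=\sum_iI(X_i\le\tau,\Delta_i=1)\Big\{\beta^TZ_i-\log\sum_{j:k(j)=k(i)}\hat w_j(X_i)e^{\beta^TZ_j}\Big\},\\
\hat w_j(t)&=I(X_j\ge t)+I(X_j<t,\Delta_j=2)\hat G(t)/\hat G(X_j),
\end{align*}
and $\hat G$ is the pooled Kaplan--Meier estimator. Inverse probability weighting corrects expressions that are linear in the weights, but here the weights lie inside a logarithm. Appendix A shows that each center, whatever its size, can add a fixed positive amount to the mean score.

\subsection{Penalized Pairwise Likelihood}

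\subsubsection{Model}

We use a criterion that is linear in the weights. Put $a_{ij}=1/(n_k-1)$ if $i\ne j$ both belong to center $k$, and $a_{ij}=0$ otherwise. The matrix $a$ is symmetric and doubly stochastic. Define
\begin{align}
\hat W_{ij}&=I(X_i\le\tau,\Delta_i=1)\{I(X_j>X_i)+I(X_j<X_i,\Delta_j=2)\hat R_{ij}\},\label{W}\\
\hat R_{ij}&=\prod_{l\in g(j):\ \Delta_l=0,\ X_j<X_l<X_i}\Big\{1-\frac1{Y^{-i}_{g(j)}(X_l)}\Big\},\label{R}
\end{align}
where $Y_g^{-i}$ omits patient $i$ from $Y_g$. Thus $\hat R_{ij}$ is the Kaplan--Meier estimator of $R_{ij}=G_{g(j)}(X_i)/G_{g(j)}(X_j)$ computed without $i$ and $j$. With $D_{ij}=Z_i-Z_j$ and $\ell(x)=\log(1+e^{-x})$, the loss and the objective to be minimized are
\[
L(\beta)=\frac1n\sum_{i,j}a_{ij}\hat W_{ij}\,\ell(\beta^TD_{ij}),\qquad
Q(\beta)=L(\beta)+\sum_{j=1}^dp_\lambda(|\beta_j|).
\]
The loss $L$ is convex.

Let $W_{ij}$ be (\ref{W}) with $R_{ij}$ in place of $\hat R_{ij}$, and let $r_i=e^{\beta_0^TZ_i}$. For two independent patients of center $k$ under independent censoring,
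\begin{equation}\label{mean}
\begin{split}
\E(W_{ij}\mid Z_i,Z_j)&=\int_0^\tau G_{g(i)}G_{g(j)}(1-F_{1j})\,dF_{1i}\\
&=r_i\int_0^\tau G_{g(i)}G_{g(j)}e^{-(r_i+r_j)\Lambda_k}\,d\Lambda_k .
\end{split}
\end{equation}
The last integral is symmetric in $i$ and $j$, and $\ell'(\beta_0^TD_{ij})=-r_j/(r_i+r_j)$. Hence
\begin{equation}\label{unb}
\E\{W_{ij}\ell'(\beta_0^TD_{ij})D_{ij}+W_{ji}\ell'(\beta_0^TD_{ji})D_{ji}\}=0 .
\end{equation}
With the true weights, the score of every pair is exactly unbiased.

We take $p_\lambda$ to be SCAD (Fan and Li, 2001) or MCP (Zhang, 2010). Their derivatives are $\min\{\lambda,(\alpha\lambda-x)_+/(\alpha-1)\}$ with $\alpha>2$, and $(\lambda-x/\alpha)_+$ with $\alpha>1$. Both satisfy
\begin{equation}\label{pen}
0\le p'_\lambda\le p_\lambda'(0)=\lambda,\quad
p'_\lambda(x)\ge\lambda/2\ \ (x\le\alpha\lambda/2),\quad
p'_\lambda(x)=0\ \ (x\ge\alpha\lambda).
\end{equation}

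\subsubsection{Implementation Issues}

We apply the local linear approximation of Zou and Li (2008), starting at $\beta^{(0)}=0$:
\begin{equation}\label{lla}
\beta^{(l+1)}\in\arg\min_\beta\Big\{L(\beta)+\sum_jp'_\lambda(|\beta^{(l)}_j|)\,|\beta_j|\Big\}.
\end{equation}
Each step is a weighted logistic LASSO without intercept. The estimator $\tilde\beta$ is the iterate with $l=\lceil2+\log_4d\rceil$. The oracle estimator $\ob$ minimizes $L$ over vectors supported on $\cS$. Appendix B shows that, with high probability, $\ob$ is a strict local minimizer of $Q$, and that $\tilde\beta=\ob$ once $\alpha$ exceeds a constant.

\section{Three Stratification Regimes}\label{s3}

The following statements assume the conditions of Appendix B and a sufficiently large fixed $\alpha$.

\subsection{Few Large Centers}

For fixed $d$ and $\beta_0$, the oracle properties hold whenever $\lambda\to0$ and $\sqrt n\lambda\to\infty$. They continue to hold for growing $d$ with $s\log d=o(n)$ and $s=o(\sqrt n)$, for signals as small as a constant multiple of $\sqrt{\log d/n}$. The pairwise and partial likelihood estimators have different variances. However, refitting $l^S$ with center-specific weights on the selected variables gives the oracle partial likelihood estimator with probability tending to one. The oracle limit law in Theorem 1 of Fu et al.\ therefore remains available.

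\subsection{Many Small Centers}

Under common censoring, the same oracle properties hold for matched pairs and for any mixture of small and large centers. Some sharing of the censoring distribution is essential. If centers have a fixed size and each has its own censoring distribution, there is a fixed nonzero coefficient that no method can uniformly distinguish from zero, however many centers are observed.

\subsection{Many Centers of Moderate Size}

Suppose every center has size $m$ and its own censoring distribution. The oracle properties hold for $m\ge C\log n$. For $m\le c\log n$, no estimator is uniformly root-$n$ consistent. By comparison, the maximizer of $l^S$ can fail to be root-$n$ consistent for any center size $o(\sqrt n)$, even under common censoring.

\section{Discussion}\label{s4}

Center-specific baselines can be eliminated exactly with two patients per center. What limits selection is the number of patients who share a censoring distribution.

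Two gaps remain between our bounds. The constants in $e^{-cm}$ and $e^{-Cm}$ are not matched. The term $s/n$ dominates $\sqrt{\log d/n}$ when $s\gg\sqrt{n\log d}$, and we do not claim optimality in that range. The lower bound uses the fact that the baselines are unrestricted, so smoothness assumptions might reduce the necessary group size. We have not studied efficiency, data-driven tuning, numerical performance, or the marginal PSH model.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Ahn, K. W., Banerjee, A., Sahr, N. and Kim, S. (2018). Group and within-group variable selection for competing risks data. \emph{Lifetime Data Anal.} 24.

Bonnesen, T. and Fenchel, W. (1934). \emph{Theorie der konvexen K\"orper}. Springer.

Bradic, J., Fan, J. and Jiang, J. (2011). Regularization for Cox's proportional hazards model with NP-dimensionality. \emph{Ann. Statist.} 39.

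Chen, K.-T. (1957). Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula. \emph{Ann. of Math.} 65.

Cheng, S. C., Wei, L. J. and Ying, Z. (1995). Analysis of transformation models with censored data. \emph{Biometrika} 82.

Chernozhukov, V., Fern\'andez-Val, I., Hahn, J. and Newey, W. (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica} 81.

Fan, J., Gong, W. and Sun, Q. (2021). A provable two-stage algorithm for penalized hazards regression. arXiv:2107.02730.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{J. Amer. Statist. Assoc.} 96.

Fan, J., Liu, H., Sun, Q. and Zhang, T. (2018). I-LAMM for sparse learning. \emph{Ann. Statist.} 46.

Fine, J. P. and Gray, R. J. (1999). A proportional hazards model for the subdistribution of a competing risk. \emph{J. Amer. Statist. Assoc.} 94.

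Fu, Z., Ma, S., Lin, H., Parikh, C. R. and Zhou, B. (2016). Penalized variable selection for multi-center competing risks data. arXiv preprint.

Gill, R. D. (1980). \emph{Censoring and Stochastic Integrals}. Mathematisch Centrum.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.

Holt, J. D. and Prentice, R. L. (1974). Survival analyses in twin studies and matched pair experiments. \emph{Biometrika} 61.

Hou, J., Bradic, J. and Xu, R. (2019). Inference under Fine--Gray competing risks model with high-dimensional covariates. \emph{Electron. J. Stat.} 13.

Kawaguchi, E. S., Shen, J. I., Suchard, M. A. and Li, G. (2021). Scalable algorithms for large competing risks data. \emph{J. Comput. Graph. Statist.} 30.

Khanal, M., Kim, S. and Ahn, K. W. (2023). Competing risks regression for clustered data with covariate-dependent censoring. Technical Report 74, Medical College of Wisconsin.

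Moran, S., Snir, M. and Manber, U. (1985). Applications of Ramsey's theorem to decision tree complexity. \emph{J. ACM} 32.

Plan, Y. and Vershynin, R. (2013). One-bit compressed sensing by linear programming. \emph{Comm. Pure Appl. Math.} 66.

Wolbers, M., Koller, M. T., Witteman, J. C. and Steyerberg, E. W. (2009). Prognostic models with competing risks. \emph{Epidemiology} 20.

Xia, L., Nan, B. and Li, Y. (2022). De-biased lasso for stratified Cox models with application to the national kidney transplant data. arXiv:2211.08868.

Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. \emph{Ann. Statist.} 38.

Zhang, T. (2013). Multi-stage convex relaxation for feature selection. \emph{Bernoulli} 19.

Zhou, B., Latouche, A., Rocha, V. and Fine, J. (2011). Competing risks regression for stratified data. \emph{Biometrics} 67.

Zou, H. and Li, R. (2008). One-step sparse estimates in nonconcave penalized likelihood models. \emph{Ann. Statist.} 36.
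\par}

\appendix

\section{Inconsistency of the Penalized Stratified Partial Likelihood}

Take $d=1$, $\tau=1$ and i.i.d.\ patients. Let $Z$ be a fair sign, and let censoring be independent with $G(t)=e^{-t}$. On $[0,1]$, let the cumulative incidence functions be
\[
F_1(t\mid\pm1)=t/4,\qquad F_2(t\mid+1)=0,\qquad F_2(t\mid-1)=t/4 .
\]
All remaining patients fail from cause 2 at a uniform time in $(1,2)$. Then (\ref{model}) holds with $\beta_0=0$. Put
\[
b=\frac1{16}\int_0^1e^{-2t}\int_0^t(1-e^{u-t})\,du\,dt>0 .
\]

\begin{thm}\label{t1}
Let every center have size $\nu$, where $2\le\nu=o(\sqrt n)$. Suppose $\beta\mapsto p_\lambda(|\beta|)$ has Lipschitz constant $o_p(1/\nu)$. With probability tending to one, every local maximizer of $Q^S$ is at least $b/(10\nu)$.
\end{thm}

For fixed $\nu$, this covers the unpenalized estimator, and also LASSO, SCAD and MCP with $\lambda\to0$. It then covers the adaptive LASSO with $\lambda\to0$, whose weight is bounded by the unpenalized case. The example has a finite baseline, independent centers and positive information, as Conditions A1--A3 of Fu et al.\ require. SCAD with $\lambda=n^{-1/4}$ satisfies their A4--A5. So both consistency and sparsity fail in their Theorem 2. Their proof takes the score at $\beta_0$ to be asymptotically centered, which it is not.

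\subsection{Proof of Theorem \ref{t1}}

Let $w_j$ be $\hat w_j$ with the true $G$, and let $U_k$ be the corresponding score of center $k$ at zero. Given an observed cause-1 failure of patient 1 at time $t$, $Z_1$ is still a fair sign independent of the other patients. With $V=\sum_{j=3}^\nu w_j(t)$, symmetry gives
\[
\E U_k=-\nu(\nu-1)\int_0^1\E\Big\{\frac{Z_2w_2(t)}{1+V+w_2(t)}\Big\}e^{-t}\,\frac{dt}4 .
\]
Moreover,
\[
\E\Big\{\frac{w_2(t)}{1+V+w_2(t)}\,\Big|\,V,Z_2=z\Big\}
=e^{-t}\Big\{\frac{1-t/4-F_2(t\mid z)}{2+V}+\int_0^t\frac{dF_2(u\mid z)}{1+V+e^{u-t}}\Big\}.
\]
Since $V\le\nu-2$, the value at $z=-1$ exceeds that at $z=1$ by at least $e^{-t}(4\nu^2)^{-1}\int_0^t(1-e^{u-t})du$. Therefore $\E U_k\ge b(\nu-1)/(2\nu)\ge b/4$.

Replacing one patient changes $U_k$ by at most $4+4\nu/\max(1,Y)$, where $Y$ counts the other patients of the center with $X>1$. As $Y$ is binomial with a fixed positive success probability, this bound has a second moment bounded uniformly in $\nu$. The Efron--Stein inequality gives $\mathrm{var}(U_k)=O(\nu)$.

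Next, $\sup_{t\le1}|\hat G(t)-G(t)|=O_p(n^{-1/2})$ (Gill, 1980). Estimating $G$ thus multiplies all weights by $1+O_p(n^{-1/2})$, and changes all weighted means of $Z$ by $O_p(n^{-1/2})$, uniformly. It follows that $n^{-1}(l^S)'(0)\ge b/(5\nu)$ with probability tending to one. Since $-n\le(l^S)''\le0$, we get $n^{-1}(l^S)'(\beta)\ge b/(10\nu)$ for all $\beta\le b/(10\nu)$. Hence $Q^S$ is strictly increasing on that half-line with probability tending to one. \qed

\section{Oracle Properties of the Penalized Pairwise Likelihood}

We impose the following conditions, with positive constants $\pi,\sigma,\kappa$.
\begin{enumerate}
\item[A1.] The triples $(T_i,\epsilon_i,Z_i)$ and the times $C_i$ are all mutually independent, and (\ref{model}) holds. The functions $\Lambda_k$ and $G_g$ are continuous on $[0,\tau]$, with $\Lambda_k(0)=0$ and $G_g(0)=1$.
\item[A2.] $\sum_{i\in g}\Pr(X_i>\tau)\ge\pi N_g$ for every group $g$.
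\item[A3.] $\E\exp\{(v^TZ_i)^2/\sigma^2\}\le2$ for all $i$ and all unit vectors $v$.
\item[A4.] $\Omega:=n^{-1}\sum_{i,j}a_{ij}\E\{W_{ij}\ell''(\beta_0^TD_{ij})D_{ij}D_{ij}^T\}\succeq\kappa I$.
\end{enumerate}
Patients need not be identically distributed, even within a center. In this appendix, $c$ and $C$ denote positive constants that depend only on $(\pi,\sigma,\kappa)$.

To describe the variance, let $\Lambda_g^c=-\log G_g$, so that $\Lambda^c_g(\tau)\le\log(1/\pi)$. For $l\in g$, define
\begin{gather*}
M_l(t)=I(X_l\le t,\Delta_l=0)-\int_0^tI(X_l\ge v)\,d\Lambda_g^c(v),\qquad
\phi_{ij}=\frac{a_{ij}W_{ij}D_{ij}}{1+e^{\beta_0^TD_{ij}}},\\
q_g(v)=\sum_{j\in g}\sum_i\E\{\phi_{ij}I(X_j<v<X_i)\},\qquad
\psi_l=-\int_0^\tau\frac{q_g(v)}{\E Y_g(v)}\,dM_l(v).
\end{gather*}
Put $\Sigma=n^{-1}\mathrm{var}(\sum_{i,j}\phi_{ij}+\sum_l\psi_l)$.

\begin{thm}\label{t2}
Under A1--A4 there are constants $c,C,\alpha_0$, depending only on $(\pi,\sigma,\kappa)$, such that the following holds for all center sizes $n_k\ge2$. Let $t\ge1$, $t+s\log(2d)\le cn$ and $m\ge C$.
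\begin{enumerate}
\item[(a.)] With probability at least $1-Ce^{-t}$, $\ob$ exists, is unique, and satisfies
\[
\|\ob-\beta_0\|_2\le C\big\{\sqrt{(s+t)/n}+e^{-cm}\big\}.
\]
\item[(b.)] (Oracle properties) Suppose also that
\[
\lambda\ge C\Big\{\sqrt{\frac{t+\log d}n}+\frac sn+e^{-cm}\Big\},\qquad\beta_{\min}\ge2\alpha\lambda .
\]
\begin{enumerate}
\item[(i.)] (Sparsity) With probability at least $1-Ce^{-t}$, $\ob$ has the signs of $\beta_0$ and is a strict local minimizer of $Q$. If $\alpha\ge\alpha_0$, then on the same event $\beta^{(l)}=\ob$ for all $l\ge2+\log_4s$, and so $\tilde\beta=\ob$.
\item[(ii.)] (Asymptotic normality) Let $n,t\to\infty$ with $s^2/n\to0$ and $m\ge C\log n$. For any unit vectors $v\in\mathbb R^{\cS}$, the L\'evy distance between the law of $\sqrt n\,v^T(\ob-\beta_0)_\cS$ and
\[
N\big(0,\ v^T\Omega_{\cS\cS}^{-1}\Sigma_{\cS\cS}\Omega_{\cS\cS}^{-1}v\big)
\]
tends to zero. If $\alpha\ge\alpha_0$, the same holds for $\tilde\beta$.
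\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Concentration with Estimated Weights}

For kernels $f_{ij}=f_{ij}(Z_i,Z_j)$, write $\hat U(f)=\sum_{i,j}a_{ij}\hat W_{ij}f_{ij}$ and $U(f)=\sum_{i,j}a_{ij}W_{ij}f_{ij}$. Put $\delta(x)=\sqrt{x/n}+e^{-c_0m}$, where $c_0>0$ is a sufficiently small constant.

\begin{lem}\label{l1}
Suppose $|f_{ij}|\le\xi_i+\xi_j$, where $\xi_i\ge0$ is a function of $Z_i$ with $\E e^{\xi_i}\le2$. Then $|\E\hat U-\E U|\le Cne^{-c_0m}$, and
\[
\Pr\{|\hat U-\E U|>Cn\delta(x)\}\le2e^{-x},\qquad0<x\le n .
\]
\end{lem}

\begin{proof}
Let $\mathcal E_g=\{Y_g(\tau)<\pi N_g/2+3\}$. These events are independent, and $\Pr(\mathcal E_g)\le Ce^{-cN_g}$ by A2 and Hoeffding's inequality. Put
\[
\Xi_g=\sum_{j\in g}\sum_ia_{ij}(\xi_i+\xi_j),\qquad\zeta=\sum_gI(\mathcal E_g)\Xi_g .
\]
For a set $\mathcal G$ of groups with total size $N$, the sum $\sum_{g\in\mathcal G}\Xi_g$ is a combination of the $\xi_i$ whose coefficients lie in $[0,2]$ and add up to $2N$. Jensen's inequality gives
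\begin{equation}\label{xi}
\E\exp\Big(\theta\sum_{g\in\mathcal G}\Xi_g\Big)\le4^{\theta N},\qquad0\le\theta\le1/2 .
\end{equation}
Sum over the possible sets $\{g:\mathcal E_g\text{ occurs}\}$ and apply Cauchy--Schwarz. For a small constant $\theta_0$,
\begin{equation}\label{zeta}
\E e^{\theta_0\zeta}\le\prod_g\{1+\Pr(\mathcal E_g)^{1/2}4^{\theta_0N_g}\}\le\exp(Cne^{-cm}).
\end{equation}

We next bound the bias. Condition on all covariates $\mathbf Z$ and on the data of $i$ and $j$, with $X_j=u<X_i\le\tau$. Let $Y^-$ and $M^-$ be the at-risk process and the censoring martingale of $g\setminus\{i,j\}$, where $g=g(j)$. Let $\hat R(v)$ be their Kaplan--Meier product over $(u,v]$. The bounded process
\[
B(v)=\hat R(v)\exp\Big\{\int_u^vI(Y^->0)\,d\Lambda^c_g\Big\}
\]
satisfies $dB=-B_-\,I(Y^->0)\,dM^-/Y^-$, so it has mean one. Both $R_{ij}B(X_i)$ and $\hat R_{ij}$ lie in $[0,1]$, and they agree unless $Y^-(\tau)=0$. That event implies $\mathcal E_g$. Thus
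\[
|\E(\hat W_{ij}-W_{ij}\mid\mathbf Z)|\le\Pr(\mathcal E_g\mid\mathbf Z),\qquad
|\E(\hat U-U\mid\mathbf Z)|\le\E(\zeta\mid\mathbf Z).
\]
With (\ref{zeta}), this proves the first assertion.

Define $\tilde U$ as $\hat U$, with each denominator in (\ref{R}) replaced by its maximum with $\pi N_{g(j)}/2+1$. Then $|\hat U-\tilde U|\le\zeta$. Write
\[
\hat U-\E U=(\hat U-\tilde U)+\E(\tilde U-U\mid\mathbf Z)+\{\tilde U-\E(\tilde U\mid\mathbf Z)\}+\E(U-\E U\mid\mathbf Z).
\]
We show that each term has moment generating function at most $\exp(Cn\theta^2+Cn|\theta|e^{-cm})$ for $|\theta|\le c$. The lemma then follows from H\"older's inequality and a Chernoff bound with $|\theta|=c\sqrt{x/n}$.

The first two terms are bounded in absolute value by $\zeta$ and $2\E(\zeta\mid\mathbf Z)$. For them, (\ref{zeta}) and Jensen's inequality suffice.

For the third term, change $(X_l,\Delta_l)$ for one $l\in g$. In a truncated product with $j\in g$ and $l\notin\{i,j\}$, the factor of $l$ changes by at most $C/N_g$, and every other factor by at most $C/N_g^2$. So $\tilde U$ changes by at most
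\[
2\xi_l+2(a\xi)_l+C\,\Xi_g/N_g\le C(\bar a\xi)_l,\qquad\bar a=(I+a+P+Pa)/4,
\]
where $P$ is the matrix that averages within groups. The matrix $\bar a$ is doubly stochastic. A centered variable bounded by $y$ has moment generating function at most $\cosh(\theta y)$. Apply this to the Doob martingale given $\mathbf Z$, and use the convexity of $\log\cosh$:
\[
\E e^{\theta\{\tilde U-\E(\tilde U\mid\mathbf Z)\}}\le\E\prod_l\cosh\{C\theta(\bar a\xi)_l\}\le\prod_l\E\cosh(C\theta\xi_l)\le e^{Cn\theta^2}.
\]

For the fourth term, use the representation of Hoeffding (1963). The contribution of center $k$ to $U-\E U$ is an average, over permutations of its patients, of $n_k/\lfloor n_k/2\rfloor\le3$ times a sum over $\lfloor n_k/2\rfloor$ disjoint pairs. The summands are independent, centered and uniformly subexponential. By Jensen's inequality, this contribution has moment generating function at most $e^{Cn_k\theta^2}$. Multiply over centers and apply the conditional Jensen inequality.
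\end{proof}

By A3, the lemma applies after rescaling to all kernels bounded by $C|u^TD_{ij}|$ or $C|u^TD_{ij}||v^TD_{ij}|$, where $\|u\|_2,\|v\|_2\le C$. A3 also gives $\Omega\preceq CI$. Since $0<\ell''\le1/4$ and $|\ell'''|\le1$,
\begin{equation}\label{lip}
|\ell''(x+z)-\ell''(x)|\le2|z|/(1+|z|).
\end{equation}
We shall also use that the unit sphere of $\mathbb R^s$ has a $1/2$-net of at most $5^s$ points, and that the convex hull of twice this net contains the unit ball.

\subsection{Proof of Theorem \ref{t2}.a}

Let $\cT=\{h:\|h\|_2\le1,\ \|h\|_1\le6\sqrt s\}$. As in Plan and Vershynin (2013), sort the coordinates of $h\in\cT$ by magnitude and cut them into blocks of size $s$. The Euclidean norms of the blocks sum to at most $\|h\|_2+\|h\|_1/\sqrt s\le7$. Hence $\cT$ lies in the convex hull of a set $\mathcal N$ of at most $(5d)^s$ vectors of norm 14.

For $\rho_0>0$, the function $J(z)=\rho_0|z|^3/(1+\rho_0|z|)$ is convex and at most $\min(z^2,\rho_0|z|^3)$. By (\ref{lip}),
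\[
|\ell''(x+\rho_0y)-\ell''(x)|z^2\le2J(y)+2J(z).
\]
Apply Lemma \ref{l1} with $x=t+2s\log(5d)$ to the kernels $\ell''(\beta_0^TD)(u^TD)(v^TD)$ and $J(v^TD)$, for all $u,v\in\mathcal N$. Bilinearity and convexity extend the resulting bounds to $\cT$. With probability at least $1-Ce^{-t}$,
\[
\sup_{w,h\in\cT}|h^T\{\nabla^2L(\beta_0+\rho_0w)-\Omega\}h|\le C\{\rho_0+\delta(x)\}.
\]
Fix $\rho_0$ small. The hypotheses on $n$ and $m$ then make the right side at most $\kappa/2$, so
\begin{equation}\label{curv}
h^T\nabla^2L(\beta)h\ge\tfrac\kappa2\|h\|_2^2
\quad\text{if }\beta\in\beta_0+\rho_0\cT\text{ and }\|h\|_1\le6\sqrt s\|h\|_2 .
\end{equation}

By (\ref{unb}), Lemma \ref{l1} and a net of the sphere of $\mathbb R^\cS$, we have $\|\nabla_\cS L(\beta_0)\|_2\le\kappa\rho/4$ with probability at least $1-2e^{-t}$, where $\rho=C\delta(t+2s)\le\rho_0/2$. For $h$ supported on $\cS$ with $\|h\|_2\le\rho_0$, (\ref{curv}) gives
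\[
L(\beta_0+h)-L(\beta_0)\ge\tfrac\kappa4\|h\|_2(\|h\|_2-\rho).
\]
By convexity and (\ref{curv}), $\ob$ exists and is unique, and $\hat h=\ob-\beta_0$ satisfies $\|\hat h\|_2\le\rho$. \qed

\subsection{Proof of Theorem \ref{t2}.b.(i)}

\emph{Coordinatewise bounds.} Put $\mathrm{Rem}(h)=\nabla L(\beta_0+h)-\nabla L(\beta_0)-\Omega h$. Fix $u$ with $\|u\|_2\le C$, and $x\in[t,n-2s]$. We claim that, with probability at least $1-Ce^{-x}$,
\begin{equation}\label{rem}
\sup_{h\in\mathbb R^\cS,\ \|h\|_2\le\rho}|u^T\mathrm{Rem}(h)|\le C\delta(x+2s)^2 .
\end{equation}
Let $H(z)=z^2/(1+|z|)$, which is convex. By (\ref{lip}),
\[
|u^T\mathrm{Rem}(h)|\le|u^T\{\nabla^2L(\beta_0)-\Omega\}h|+2n^{-1}\hat U\{|u^TD|H(h^TD)\}.
\]
The right side is convex in $h$, so it suffices to bound it at $h=2\rho v$ with $v$ in a net. The kernel $|u^TD|H(2\rho v^TD)/\rho$ is at most $2|u^TD||v^TD|$ and has mean at most $C\rho$. Lemma \ref{l1} therefore bounds the right side by $C\rho\{\rho+\delta(x+2s)\}$, which proves (\ref{rem}).

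For $j\in\cS$, take $u=\Omega_{\cS\cS}^{-1}e_j$. For $j\notin\cS$, take $u=e_j-\Omega_{\cS\cS}^{-1}\Omega_{\cS j}$. Here vectors in $\mathbb R^\cS$ are padded with zeros, and $\|u\|_2\le C$ in both cases. Since $\nabla_\cS L(\ob)=0$,
\[
u^T\{\nabla L(\beta_0)+\mathrm{Rem}(\hat h)\}=
\begin{cases}-\hat h_j,&j\in\cS,\\ \nabla_jL(\ob),&j\notin\cS.\end{cases}
\]
Apply Lemma \ref{l1} and (\ref{rem}) to these $d$ vectors with $x=t+\log d$. With probability at least $1-Ce^{-t}$,
\begin{equation}\label{sup}
\max\{\|\hat h\|_\infty,\|\nabla L(\ob)\|_\infty\}\le C\{\delta(x)+\delta(x+2s)^2\}\le\lambda/4 .
\end{equation}
So $\ob$ has the correct signs, and $|\ob_j|\ge3\alpha\lambda/2$ for $j\in\cS$. The rest of the proof is deterministic.

\emph{Local minimality.} Let $\mathcal D(h)=L(\ob+h)-L(\ob)-\nabla L(\ob)^Th\ge0$. For small $h$, (\ref{pen}) and (\ref{sup}) give
\[
Q(\ob+h)-Q(\ob)\ge\mathcal D(h)+\lambda\|h_{\cS^c}\|_1/4 .
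\]
By (\ref{curv}), this is positive for $h\ne0$.

\emph{The iteration.} Put $\omega_j=p_\lambda'(|\beta_j^{(l)}|)$ and
\[
B_l=\{j\in\cS:\omega_j>0\}\cup\{j\notin\cS:\omega_j<\lambda/2\}.
\]
Then $B_0=\cS$. Suppose $|B_l|\le|\cS|$, and let $Q_l$ be the convex objective in (\ref{lla}). By (\ref{sup}),
\[
Q_l(\ob+h)-Q_l(\ob)\ge\mathcal D(h)+\tfrac\lambda4\|h_{(\cS\cup B_l)^c}\|_1-\lambda\|h_{B_l}\|_1 .
\]
Consider the closed convex set of $h$ for which the left side is nonpositive. It contains zero, and its elements satisfy $\|h\|_1\le(4+\sqrt2)\sqrt s\|h\|_2$. For an element with $\|h\|_2\le\rho_0/2$, (\ref{curv}) gives $\mathcal D(h)\ge\kappa\|h\|_2^2/4$, and hence
\begin{equation}\label{contr}
\|h\|_2\le4\lambda|B_l|^{1/2}/\kappa .
\end{equation}
Now $\kappa\|\beta_0\|_2^2\le\beta_0^T\Omega\beta_0\le\sup_zz^2\ell''(z)\le1$, so $2\alpha\lambda|\cS|^{1/2}\le\kappa^{-1/2}$. For $\alpha_0$ large, the right side of (\ref{contr}) is thus below $\rho_0/2$. By convexity, (\ref{contr}) holds on the whole set. In particular $\beta^{(l+1)}$ exists, and $h=\beta^{(l+1)}-\ob$ satisfies (\ref{contr}).

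By (\ref{pen}), every $j\in B_{l+1}$ has $|h_j|\ge\alpha\lambda/2$. If also $\alpha_0\ge16/\kappa$, then
\[
|B_{l+1}|\le64|B_l|/(\alpha\kappa)^2\le|B_l|/4 .
\]
So $B_l$ is empty for $l>\log_4s$, and (\ref{contr}) then gives $\beta^{(l+1)}=\ob$. \qed

\subsection{Proof of Theorem \ref{t2}.b.(ii)}

Take $u=\Omega_{\cS\cS}^{-1}v$ and $f_{ij}=-\ell'(\beta_0^TD_{ij})u^TD_{ij}$. Apply part (a) and (\ref{rem}) with $t=x$ an arbitrarily large constant. Since $\sqrt n\,\delta(s)^2\to0$,
\[
\sqrt n\,v^T\hat h_\cS=n^{-1/2}\hat U(f)+o_p(1).
\]
Write $\hat U(f)=U(f)+\sum_lu^T\psi_l+\sum_g\mathcal R_g$, where
\[
\mathcal R_g=\sum_{j\in g}\sum_ia_{ij}(\hat W_{ij}-W_{ij})f_{ij}-\sum_{l\in g}u^T\psi_l .
\]

\emph{Step 1: $\E\mathcal R_g^2\le C$.} Drop the index $g$. Let $M=\sum_{l\in g}M_l$ and $y=\E Y\ge\pi N$, and put
\[
V(t)=\int_0^t\frac{dM}y,\qquad V^*(t)=\int_0^t\frac{dM}{\max(Y,\pi N/2)} .
\]
Both martingales are bounded by $C$, and their integrands differ by at most $C|Y-y|/N^2$. Also $[V^*](\tau)\le C/N$. The inequalities of Doob and Burkholder give
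\[
\E\sup|V^*-V|^2+\E\sup|V^*|^4\le C/N^2 .
\]
Off $\mathcal E_g$, expanding the logarithm of (\ref{R}) gives, for the pairs in which it is used,
\[
\log(\hat R_{ij}/R_{ij})=-\{V^*(X_i)-V^*(X_j)\}+O(1/N)
\]
uniformly. It follows that $\|\hat W_{ij}-W_{ij}\|_{L^4}\le CN^{-1/2}$. It also follows that, off $\mathcal E_g$, with $q_{ij}(v)=W_{ij}f_{ij}I(X_j<v<X_i)$,
\[
\Big|(\hat W_{ij}-W_{ij})f_{ij}+\int_0^\tau q_{ij}\,dV\Big|
\le C|f_{ij}|\big(N^{-1}+\sup|V^*-V|+\sup|V^*|^2\big).
\]
The left side is always at most $C|f_{ij}|$. Moreover $\sum_{j\in g}\sum_ia_{ij}|f_{ij}|\le C\Xi_g$, and by (\ref{xi}) the event $\mathcal E_g\cup\{\Xi_g>2N\}$ has probability at most $Ce^{-cN}$. So, up to an error bounded in $L^2$, $\mathcal R_g$ equals
\[
-\sum_{j,l\in g}\sum_ia_{ij}A_{ijl},\qquad A_{ijl}=\int_0^\tau(q_{ij}-\E q_{ij})\frac{dM_l}y .
\]
Here $\|A_{ijl}\|_{L^2}\le C/N$. The terms with $l\in\{i,j\}$ have total weight at most $2N$, so their sum is bounded in $L^2$.

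Each remaining term has mean zero on integrating out either patient $l$ or the pair $(i,j)$. Two such terms are therefore uncorrelated except in two cases: $l=l'$ and the pairs overlap, or $l\in\{i',j'\}$ and $l'\in\{i,j\}$. In each case the weights $a_{ij}a_{i'j'}$ sum to at most $4N^2$. This proves Step 1.

\emph{Step 2: $\sum_g\mathcal R_g=o_p(\sqrt n)$.} Resample the data of group $g$. The sum $\sum_{g'\ne g}\mathcal R_{g'}$ changes only through
\[
\sum_{i\in g}e_i,\qquad e_i=\sum_{j\notin g}a_{ij}(\hat W_{ij}-W_{ij})f_{ij}.
\]
Given the other groups, the $e_i$ are independent. The $L^4$ bound above gives $\E e_i^2\le C/m$. The Efron--Stein inequality over groups now yields
\[
\mathrm{var}\Big(\sum_g\mathcal R_g\Big)\le C\sum_g(1+N_g/m)\le Cn/m=o(n).
\]
By Lemma \ref{l1}, the mean is $O(ne^{-c_0m})=o(\sqrt n)$.

\emph{Step 3: the limit law.} Write $U(f)+\sum_lu^T\psi_l=\sum_k\Gamma_k$, where $\Gamma_k$ collects the terms of center $k$. The $\Gamma_k$ are independent, and centered by (\ref{unb}). Since $|u^T\psi_l|\le C$, the last paragraph of the proof of Lemma \ref{l1} gives $\E\Gamma_k^4\le Cn_k^2$.

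If $n_k>\sqrt n$, replace $\Gamma_k$ by the sum of its conditional expectations given each single patient of the center. These are independent with bounded fourth moments. In the Hoeffding decomposition, the residuals of distinct unordered pairs are orthogonal, so the error has variance at most $C\sum_{i,j\in k}a_{ij}^2\le C$. There are at most $\sqrt n$ such centers, so the total error has variance $o(n)$.

What remains is a sum of independent centered variables with total variance $n\,u^T\Sigma u+o(n)=O(n)$. Their fourth moments sum to $O(n^{3/2})=o(n^2)$. Apply Lyapunov's theorem along subsequences on which $u^T\Sigma u$ converges, using Chebyshev's inequality if the limit is zero. The assertion for $\tilde\beta$ follows from part (i). \qed

\section{Optimality of the Signal and Group Size Conditions}

Suppose that $d\ge2$ and that there are at least two censoring groups, each of size $m$ and each a union of centers. Center-specific censoring is the main example. Let $\mathcal P(b)$ be the set of distributions satisfying A1--A4 with $s\le2$ and $\beta_{\min}\ge b$. All constants in this appendix are absolute.

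\begin{thm}\label{t3}
There are positive constants $\pi,\sigma,\kappa,c,C$ such that the following holds for all such $n$, $m$ and $d$.
\begin{enumerate}
\item[(a.)] Every estimator $\hat\beta$ satisfies $\sup_{\mathcal P(0)}\Pr(\|\hat\beta-\beta_0\|_2\ge e^{-Cm})\ge1/2$.
\item[(b.)] If $b\le e^{-Cm}$ or $b\le c\min\{1,\sqrt{\log d/n}\}$, then every selection rule $\hat\cS$ satisfies $\sup_{\mathcal P(b)}\Pr(\hat\cS\ne\cS)\ge1/4$.
\end{enumerate}
\end{thm}

We first construct mixtures of nuisance parameters under which two hazard ratios give arbitrarily close distributions of ranks. A change of time then removes the information in the event times themselves.

\subsection{Matching the Distribution of Ranks}

Take $\tau=1$. Write a Lipschitz path $\gamma=(G,S,A):[0,1]\to\mathbb R^3$ starting at $(1,1,1)$ as
\[
G=1-x_1,\qquad A=1-x_2,\qquad S=1-3x_2-x_3 .
\]
Call $\gamma$ \emph{admissible} if each $x_l$ is nondecreasing with $x_l(1)\in[1/16,1/8]$. Admissible paths form a convex set.

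An admissible path and a hazard ratio $r\in[2,3]$ define a patient as follows. A covariate $B\in\{0,1\}$ is a fair coin, the censoring survival function is $G$, and
\[
\Pr(T>t\mid B)=S(t),\qquad F_1(t\mid0)=1-A(t),\qquad F_1(t\mid1)=1-A(t)^r .
\]
The cause-2 incidence $1-S-F_1$ is nondecreasing because $|dA^r|\le3|dA|$. Patients still under observation at time 1 fail from cause 2 at time 2, uncensored.

List $m$ independent such patients in order of $X$, breaking ties by index. For each, record $B$ and the status at time 1: censored, cause 1, cause 2, or under observation. This gives a \emph{word} with at most $8^m$ possible values. Denote its law by $P_{\gamma,r}$, and the mean of a function $\varphi$ of the word by $P_{\gamma,r}\varphi$.

\begin{lem}\label{l2}
Let $\omega=\sup|P_{\gamma',2}\varphi|$, taken over admissible $\gamma'$. For admissible $\gamma$ and $0<\eta\le16^{-m}$,
\[
|P_{\gamma,2+\eta}\varphi-P_{\gamma,2}\varphi|\le\eta e^{Cm}\omega .
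\]
\end{lem}

\begin{proof}
We use the inequalities of Chebyshev, Markov and Bernstein. If a polynomial $p$ of degree at most $q$ satisfies $|p|\le1$ on $[-1,1]$, then $|p(x)|\le(2|x|)^q$ for $|x|\ge1$, $|p'|\le q^2$ on $[-1,1]$, and $|p'(0)|\le q$.

\emph{Step 1: signatures.} The signature of a Lipschitz path $o$ in $\mathbb R^4$ is
\[
\Sig(o)=1+\sum_{j=1}^m\int_{t_1<\dots<t_j}do(t_1)\otimes\dots\otimes do(t_j),
\]
an element of the tensor algebra truncated at degree $m$. It is unchanged by monotone reparametrization. Concatenating paths multiplies their signatures, and a straight segment with increment $w$ has signature $\exp(w)$ (Chen, 1957). Define $o_r(\gamma)$ by
\[
do_r(\gamma)=(G\,dA,\ G\,dA^r,\ S\,dG,\ G\,dS).
\]
The subdistributions of the observed events are fixed linear combinations of these four coordinates. The probability of a word with $j$ times in $[0,1]$ is a constant multiple of a $j$-fold iterated integral of those subdistributions, times
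\[
\{G(1)S(1)\}^{m-j}=\Big\{1+\int(S\,dG+G\,dS)\Big\}^{m-j}.
\]
Splitting domains of integration by order writes a product of iterated integrals as a sum of iterated integrals. Hence
\[
P_{\gamma,r}\varphi=\mathcal L\Sig(o_r(\gamma))
\]
for a linear functional $\mathcal L$ that does not depend on $\gamma$ or $r$.

\emph{Step 2: extrapolation.} Define $\Phi(\gamma)=\mathcal L\Sig(o_2(\gamma))$ for every Lipschitz path from $(1,1,1)$, admissible or not. Along any line of paths, $\Phi$ is a polynomial of degree at most $3m$. If each $x_l$ has total variation at most $R$, where $R\ge1$, then
\begin{equation}\label{ext}
|\Phi(\gamma)|\le(72R)^{3m}\omega .
\end{equation}
To see this, let $x=x^+-x^-$ be the Jordan decomposition, $\bar x(t)=(t,t,t)/16$ and $\theta=18R$. Both
\[
x^1=\bar x+x^+/\theta\quad\text{and}\quad x^0=\bar x+(x^-+\bar x)/(\theta-1)
\]
give admissible paths, and $x=x^0+\theta(x^1-x^0)$. Since $|\Phi|\le\omega$ on the segment from $x^0$ to $x^1$, Chebyshev's inequality gives (\ref{ext}).

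\emph{Step 3: changing the hazard ratio.} Let $\gamma$ be admissible and $r=2+\eta$. Put
\[
\chi=\frac{2A^{2-r}}{r(r-1)},\qquad\tilde\gamma=\Big(G\chi,\ \frac S\chi,\ \frac r2A^{r-1}\Big).
\]
Direct differentiation gives
\begin{equation}\label{pert}
do_r(\gamma)=do_2(\tilde\gamma)+w\,d\mu,\qquad w=e_3-e_4,\qquad d\mu=\eta\,GS\,dA/A .
\end{equation}
The total variation of $\mu$ is at most $\eta$. With $\chi_0=\chi(0)$, join $(1,1,1)$ to the start of $\tilde\gamma$ by the polygon
\[
(1,1,1)\to(1,0,1)\to(0,0,1)\to(0,0,\tfrac r2)\to(\chi_0,0,\tfrac r2)\to(\chi_0,\chi_0^{-1},\tfrac r2).
\]
Its image under $o_2$ consists of straight segments with increments $-e_4,0,0,0,e_4$, so it has signature 1.

Let $\gamma^{[r]}$ be this polygon followed by $\tilde\gamma$, with equal time given to the six pieces. Then $\Phi(\gamma^{[r]})=\mathcal L\Sig(o_2(\tilde\gamma))$ and $\Phi(\gamma^{[2]})=P_{\gamma,2}\varphi$. The paths $\gamma^{[2]}$ and $(\gamma^{[r]}-\gamma^{[2]})/\eta$ have bounded length. Apply (\ref{ext}) and Markov's inequality to the polynomial $u\mapsto\Phi\{\gamma^{[2]}+u(\gamma^{[r]}-\gamma^{[2]})/\eta\}$ on $[-1,1]$. This gives
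\begin{equation}\label{zero}
|\Phi(\gamma^{[r]})-P_{\gamma,2}\varphi|\le\eta e^{Cm}\omega .
\end{equation}

\emph{Step 4: the perturbation $\mu$.} Let $\Pi_{t,t'}$ be the signature of $o_2(\tilde\gamma)$ on $[t,t']$. Expanding (\ref{pert}) multilinearly gives
\begin{equation}\label{dyson}
P_{\gamma,r}\varphi-\Phi(\gamma^{[r]})
=\sum_{j=1}^m\int_{t_1<\dots<t_j}\mathcal L(\Pi_{0,t_1}w\,\Pi_{t_1,t_2}\cdots w\,\Pi_{t_j,1})\prod_{l=1}^jd\mu(t_l).
\end{equation}
Consider a point of $\tilde\gamma$ with first two coordinates $(g,h)$. Here $h\ge c$. Keeping the third coordinate fixed, insert the loop
\[
(g,h)\to(g+u/h,h)\to(g+u/h,0)\to(g,0)\to(g,h).
\]
For $|u|\le1$ the loop has bounded length. Its image under $o_2$ has increments $ue_3$, $-(gh+u)e_4$, $0$ and $gh\,e_4$. The signature of this image is $\exp(ue_3)\exp(-ue_4)$, whose derivative at $u=0$ is $w$.

Insert such loops into $\gamma^{[r]}$ at $\tilde\gamma(t_1),\dots,\tilde\gamma(t_j)$, with parameters $u_1,\dots,u_j$. The value of $\Phi$ is then a polynomial of degree at most $m$ in each $u_l$. By (\ref{ext}), it is bounded by $(Cj)^{3m}\omega$ on $[-1,1]^j$. Its mixed derivative at zero is the integrand in (\ref{dyson}). Bernstein's inequality, applied in each variable, bounds that integrand by $m^j(Cj)^{3m}\omega$. Since $j^{3m}\le8^{mj}$ and $m8^m\eta\le1$, the absolute value of (\ref{dyson}) is at most
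\[
C^{3m}\omega\sum_{j\ge1}\frac{(m8^m\eta)^j}{j!}\le2C^{3m}m8^m\eta\,\omega .
\]
Together with (\ref{zero}), this proves the lemma.
\end{proof}

\begin{lem}\label{l3}
Let $\eta=e^{-C_1m}$ with $C_1$ a sufficiently large constant. Some finite mixture of the laws $P_{\gamma,2+\eta}$ lies in the closed convex hull $\mathcal C$ of the laws $P_{\gamma,2}$, all paths being admissible.
\end{lem}

\begin{proof}
Let $z$ be the centroid of $\mathcal C$ in its affine hull. It lies in the relative interior of $\mathcal C$, so it is a finite mixture $\sum_lp_lP_{\gamma_l,2}$. The Minkowski--Radon theorem states that $z-\mathcal C\subset D(\mathcal C-z)$ for a $D$-dimensional convex body with centroid $z$ (Bonnesen and Fenchel, 1934). Here $D\le8^m$. So, whenever $z\varphi=0$,
\[
\omega=\sup_{P\in\mathcal C}|P\varphi|\le8^m\sup_{P\in\mathcal C}P\varphi .
\]
Put $z'=\sum_lp_lP_{\gamma_l,2+\eta}$. Lemma \ref{l2} gives $z'\varphi\le\eta e^{Cm}\omega\le\sup_{\mathcal C}P\varphi$. Adding constants extends this inequality to every $\varphi$. No hyperplane separates $z'$ strictly from $\mathcal C$, so $z'\in\mathcal C$.
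\end{proof}

\subsection{Proof of Theorem \ref{t3}.a}

\emph{Two hypotheses.} Number the groups $1,\dots,J$. Let the first two covariates be $(B,0)$ in odd groups and $(B,B)$ in even groups. Let the other covariates be independent fair signs. With $\eta$ as in Lemma \ref{l3} and $b_m=\log(1+\eta/2)\ge\eta/3$, consider
\[
H_0:\beta_0=(\log2,0,0,\dots)^T,\qquad H_1:\beta_0=(\log2,b_m,0,\dots)^T .
\]
Each group has its own admissible path. The hazard ratio for $B$ is $2$, except in even groups under $H_1$, where it is $2+\eta$.

Conditions A1 and A3 hold, and A2 holds with $\pi=7/16$. By (\ref{mean}) and $A(1)\le15/16$, we have $\E(W_{ij}\mid\mathbf Z)\ge c$. Also $\ell''(\beta_0^TD_{ij})\ge c$. Odd and even groups each contain at least a third of the patients. Hence $\Omega\succeq cn^{-1}\sum a_{ij}\E D_{ij}D_{ij}^T\succeq c'I$, which is A4.

Fix $\varepsilon>0$. Let group $g$ traverse its path during $[(g-1)/J,g/J]$. Let $\mathcal W$ record all covariates, all statuses at time 1, and the order of the times in $[0,1]$. It takes finitely many values. Given the words of the groups, its law does not depend on the paths or on $\beta_0$. Draw the paths independently across groups, using the mixtures of Lemma \ref{l3} in the even groups and a common path in the odd groups. This gives finite mixtures of models in $H_0$ and in $H_1$ whose laws of $\mathcal W$ are within $\varepsilon$ in total variation.

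\emph{Removing the times.} Let $\Psi$ be any test with values in $[0,1]$. Under both mixtures the times in $[0,1]$ have densities. Cut $[0,1]$ into $M$ equal \emph{intervals}. For $M$ large, each mixture is within $\varepsilon$ in total variation of a law under which these times fall in distinct intervals and, given $\mathcal W$ and those intervals, are independent and uniform in them.

Separately, cut $[0,1]$ into $N$ equal \emph{cells}. Given $n$ cells in increasing order and a value of $\mathcal W$, compute the mean of $\Psi$ when the times in $[0,1]$ are independent and the $l$th smallest is uniform in the $l$th of these cells. Round this mean down to a multiple of $\varepsilon$. Color the set of $n$ cells by the resulting function of $\mathcal W$. The number of colors is finite and does not depend on $N$. By Ramsey's theorem, for $N$ large there are $M+n$ cells all of whose $n$-element subsets have the same color $\bar\Psi(\cdot)$.

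Reparametrize all paths so that the $l$th interval is traversed linearly during the $l$th of these cells, for $l\le M$, and keep the paths constant elsewhere. The paths remain admissible and the laws of $\mathcal W$ are unchanged. Any set of occupied cells extends to an $n$-element set by appending some of the last $n$ cells. So under either new mixture, $\E\Psi$ is within $C\varepsilon$ of $\E\bar\Psi(\mathcal W)$. The two means of $\Psi$ thus differ by at most $C\varepsilon$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{test}
\sup_{H_0}\E\Psi+\sup_{H_1}\E(1-\Psi)\ge1 .
\end{equation}
Take $\Psi=I(\hat\beta_2>b_m/2)$ and note that $b_m/2\ge e^{-Cm}$. \qed

\subsection{Proof of Theorem \ref{t3}.b}

If $b\le e^{-Cm}$, both hypotheses lie in $\mathcal P(b)$. Apply (\ref{test}) to $\Psi=I(2\in\hat\cS)$.

For the other case, it suffices to take $b=c\min\{1,\sqrt{\log d/n}\}$. Let all covariates be independent fair signs and $\Lambda_k(t)=t$. Let there be no censoring, and let all patients without a cause-1 failure by time 1 fail from cause 2 at time 2. Let $P_j$ be the law with $\beta_0=be_j$, and $P_0$ the law with $\beta_0=0$. Conditions A1--A4 hold with absolute constants, as above. For $c$ small,
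\[
\E_0(dP_j/dP_0)^2\le(1+Cb^2)^n\le d^{1/10}.
\]
Two applications of Cauchy--Schwarz give
\[
\frac1d\sum_{j=1}^dP_j(\hat\cS=\{j\})\le\frac{d^{1/20}}d\sum_{j=1}^dP_0(\hat\cS=\{j\})^{1/2}\le d^{-9/20}<\frac34 .
\]
So the error probability exceeds $1/4$ under some $P_j$. \qed

\end{document}
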